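\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\col}{col}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\title[Recognizing slack matrices of 2-level polytopes]{Recognizing slack matrices of 2-level polytopes\\ in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polytope is \emph{$2$-level} if it has a $0/1$ slack matrix. Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia conjectured that these slack matrices can be recognized in polynomial time. Our main result is a deterministic algorithm which decides whether an $m\times n$ matrix with $0/1$ entries and rank $d$ is a slack matrix in time $2^{d^{1/3+\eps}\operatorname{polylog}(m+n)}$, for any fixed $\eps>0$. The same bound holds for all matrices with bounded integer entries, and for the Polyhedral Verification Problem with bounded integer slacks. No assumption is made on the vertices or facets that may be missing from the input. The analysis rests on an inequality that bounds the gap between two nested cones, and that strengthens itself under a random perturbation of both cones.
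\end{abstract}

\maketitle

\section{Introduction}

A polytope can be described by its vertices or by linear inequalities. It is easy to check that a list of points satisfies a list of inequalities. Checking that nothing is missing from either list is a basic problem of polyhedral computation, and its complexity is a long-standing open question. In this paper, we study it through slack matrices.

Suppose that $P=\conv(\{v_1,\dots,v_n\})=\{x \mid Ax\leq b\}$, where $A$ has $m$ rows. The corresponding \emph{slack matrix} of $P$ is the $m\times n$ matrix with entries $b_i-A_iv_j$~\cite{Yannakakis}. Gouveia \emph{et al.}~\cite{Gouveia} showed that recognizing slack matrices is polynomially equivalent to the \emph{Polyhedral Verification Problem}, which asks whether a list of points and a list of inequalities describe the same polytope. The latter is the decision version of vertex and facet enumeration (see~\cite{KaibelPfetsch}).

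A polytope is \emph{$2$-level} if one of its slack matrices is a $0/1$ matrix. Recognition is already non-trivial in this case. For example, the slacks of the stable sets of a graph $G$ in the clique and non-negativity inequalities form a $0/1$ matrix, and this is a slack matrix if and only if $G$ is perfect~\cite{Chvatal}. Aprile \emph{et al.} posed the following conjecture.

\begin{conj}[\cite{ACFFHM}]\label{conj}
One can decide in time polynomial in $m$ and $n$ whether $S\in\{0,1\}^{m\times n}$ is the slack matrix of a polytope.
\end{conj}

They gave polynomial time algorithms for recognizing the slack matrices of $2$-level matroid base polytopes, and those of stable set polytopes of perfect graphs~\cite{ACFFHM,ACFFHM2}. For an arbitrary matrix of rank $d$, vertex enumeration yields an algorithm with running time $(m+n)^{O(d)}$~\cite{Gouveia}. Other general tests use homology~\cite{JoswigZiegler} or recursion on facets~\cite{Bohn}, and neither is known to run in subexponential time. Our first main result brings the exponent down to essentially the cube root of the rank.

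\begin{thm}\label{thm:main1}
For every $\eps>0$ there are a constant $c$ and a deterministic algorithm which, given $S\in\{0,1\}^{m\times n}$ of rank $d\geq2$, decides whether $S$ is the slack matrix of a polytope in time
\[
2^{O\left(d^{1/3+\eps}\log^c(m+n)\right)}.
\]
\end{thm}

Since $d\leq\sqrt{mn}$, this gives the bound $2^{O(s^{1/6+\eps})}$ in terms of the input size $s=mn$. Theorem~\ref{thm:main1} is the case $\Delta=1$ of our second main result.

\begin{thm}\label{thm:main2}
For every $\eps>0$ there is a constant $c$ such that each of the following problems can be solved deterministically in time
\[
2^{O\left((\Delta^3d)^{1/3+\eps}\log^c(m+n)\right)},
\]
up to a factor polynomial in the input size. Here $\Delta\geq1$.
\begin{enumerate}[(i)]
\item Given $S\in\Q^{m\times n}$ of rank $d\geq2$ with entries in $\{0\}\cup[1,\Delta]$, decide whether $S$ is the slack matrix of a polytope.
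\item Given $v_1,\dots,v_n\in\Q^d$ and a rational system $Ax\leq b$ of $m$ inequalities such that every slack $b_i-A_iv_j$ is in $\{0\}\cup[1,\Delta]$, decide whether $\conv(\{v_1,\dots,v_n\})=\{x\mid Ax\leq b\}$.
\end{enumerate}
\end{thm}

We make two remarks. First, the bound $\Delta$ only concerns the slacks that appear in the input. In a negative instance there may be exponentially many missing vertices, and their slacks are unrestricted. Second, our results fall short of Conjecture~\ref{conj}, which we neither prove nor disprove. They also give nothing new for Polyhedral Verification when the slacks are large.

The algorithm tries to expose a missing vertex by passing to faces and to quotients. We show that this succeeds after few guesses, unless it meets a certain sparse configuration of rows and columns, which we call a \emph{frame}. Most of the work goes into showing that a negative instance of small rank has no large frame. Two earlier ideas lie behind this plan. The dichotomy between guessing a frequent element and reaching a contradiction by a random choice comes from the algorithm of Fredman and Khachiyan for monotone dualization~\cite{FredmanKhachiyan}. Applying concentration of measure to a body and to its polar at the same time goes back to Figiel, Lindenstrauss and Milman~\cite{FLM} (see also~\cite{Barvinok}).

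\smallskip
\noindent{\bfseries Paper Outline.}
In Section~\ref{sec:prop} we define pairs and frames, and bound the size of a frame (Theorem~\ref{thm:frames}). In Section~\ref{sec:alg} we use this bound to test whether the two cones of a pair coincide (Theorem~\ref{thm:alg}). In Section~\ref{sec:app} we return to slack matrices and deduce Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\section{Properties of pairs and frames}\label{sec:prop}

We work with cones rather than polytopes, because rows and columns then play symmetric roles. The dual of a cone $C$ is denoted by $C^*$.

\subsection{Pairs}

A \emph{pair} $\calS=(V,F)$ consists of a finite family $V$ of vectors in a finite-dimensional real space $E$, and a finite family $F$ of linear forms on $E$, such that $f(v)\geq0$ for all $f\in F$ and $v\in V$. The numbers $f(v)$ form the \emph{matrix} of the pair. Accordingly, we call the members of $F$ \emph{rows} and those of $V$ \emph{columns}. A row $f$ and a column $v$ \emph{meet} if $f(v)>0$. A pair defines two cones
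\[
P:=\cone(V)\ \subseteq\ Q:=\{z\in E\mid f(z)\geq0\text{ for all }f\in F\},
\]
and it is \emph{exact} if $P=Q$. The \emph{transpose} of $(V,F)$ is the pair $(F,V)$ in $E^*$. By Farkas' lemma its cones are $Q^*=\cone(F)\subseteq P^*$, so it is exact if and only if $(V,F)$ is.

We use two operations on pairs.
\begin{itemize}
\item The \emph{restriction} to a row $f$ is the pair in $\ker f$ obtained by deleting $f$ and all columns that meet $f$. Its cones are $P\cap\ker f$ and $Q\cap\ker f$.
\item The \emph{contraction} of a column $v$ is the pair in $E/\R v$ obtained by deleting $v$ and all rows that meet $v$. Its cones are the images of $P$ and $Q$. Indeed, if $z$ satisfies the remaining rows, then $z+tv\in Q$ for large $t$.
\end{itemize}
Transposition exchanges these operations, and both preserve exactness. A \emph{minor} is a pair obtained by a sequence of restrictions and contractions. Its matrix is a submatrix of the original one.

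We call a row \emph{forced} if the restriction to it is exact, and a column \emph{forced} if its contraction is exact. Thus a row $\ell$ is forced if and only if $Q\cap\ker\ell\subseteq P$, and a column $v$ is forced if and only if $Q\subseteq P+\R v$.

\begin{lem}\label{lem:forced}
The following hold for every pair.
\begin{enumerate}[(i)]
\item A forced row or column is forced in every minor that retains it.
\item If the pair is not exact, and all its rows or all its columns are forced, then its matrix is zero.
\end{enumerate}
\end{lem}

\begin{proof}
By transposition, it suffices to treat rows.

(i) Let $\ell$ be a forced row. The inclusion $Q\cap\ker\ell\subseteq P$ clearly survives a restriction. Consider the contraction of a column $v$ with $\ell(v)=0$. A point in the image of $Q$ on which $\ell$ vanishes is the image of a point of $Q\cap\ker\ell$, and hence lies in the image of $P$.

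(ii) Let $z\in Q\setminus P$, and suppose that some column $v$ meets a row. Then there is a largest $t\geq0$ with $z-tv\in Q$. Some row vanishes on $z-tv$. This row is forced, so $z-tv\in P$ and therefore $z\in P$, a contradiction.
\end{proof}

\subsection{Frames}

For the rest of the section, fix $\Delta\geq1$ and an integer $N\geq4$, and let $L:=\lceil\log_2N\rceil$. All pairs are assumed to have at most $N$ rows and columns in total, and all their entries in $\{0\}\cup[1,\Delta]$. These assumptions are inherited by minors and transposes.

The next lemma shows that a forced row and a forced column that do not meet control how far $Q$ extends beyond $P$.

\begin{lem}\label{lem:single}
Let $\ell$ be a forced row and $v$ a forced column with $\ell(v)=0$. Then $z+\Delta\,\ell(z)\,v\in P$ for every $z\in Q$.
\end{lem}

\begin{proof}
Since $v$ is forced, we can write $z+tv=\sum_{w\in V}\lambda_ww$ with $t\in\R$ and $\lambda\geq0$. Let $u\in P$ be the part of this sum formed by the columns that meet $\ell$. Then $\ell(u)=\ell(z)$. As non-zero entries are at least $1$, the coefficients occurring in $u$ add up to at most $\ell(z)$. Hence $f(u)\leq\Delta\ell(z)$ for every row $f$.

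Let $y:=z-u+\Delta\ell(z)v$. If $f(v)=0$, then $f(y)=f(z+tv-u)\geq0$. Otherwise $f(v)\geq1$, and $f(y)\geq f(z)\geq0$. Thus $y\in Q$. Moreover $\ell(y)=0$, so $y\in P$ because $\ell$ is forced. It follows that $z+\Delta\ell(z)v=y+u\in P$.
\end{proof}

A \emph{$(p,q)$-frame} of a pair consists of a sequence $X$ of $p\geq1$ forced columns and a sequence $R$ of $q\geq1$ forced rows, repetitions allowed, such that:
\begin{itemize}
\item no term of $R$ meets a term of $X$;
\item every row of the pair meets at most $L$ terms of $X$;
\item every column of the pair meets at most $L$ terms of $R$.
\end{itemize}
Non-empty subsequences of $X$ and $R$ again form a frame. We write $\bar v$ for the average of $X$, and $\bar\ell$ for the average of $R$. Let $\kappa(p,q)$ be the least non-negative number such that, for every pair and each of its $(p,q)$-frames,
\begin{equation}\label{eq:kappa}
-g(z)\leq\kappa(p,q)\,\bar\ell(z)\,g(\bar v)\qquad\text{for all }z\in Q,\ g\in P^*.
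\end{equation}
Applying $g$ to the vector in Lemma~\ref{lem:single} and averaging over $X$ and $R$, we obtain
\begin{equation}\label{eq:base}
\kappa(p,q)\leq\Delta .
\end{equation}
By cone duality, \eqref{eq:kappa} implies that
\begin{equation}\label{eq:member}
z+\kappa(p,q)\,\bar\ell(z)\,\bar v\in P\qquad\text{and}\qquad g+\kappa(p,q)\,g(\bar v)\,\bar\ell\in Q^*
\end{equation}
for all $z\in Q$ and $g\in P^*$.

We will bound the size of a frame by comparing two estimates for $\kappa$. We begin with the lower bound.

\begin{lem}\label{lem:lower}
If a pair is not exact, has a matrix of rank at most $d$, and has a $(K,K)$-frame, then $K^2\leq\kappa(K,K)\,L^2\Delta^2d$.
\end{lem}

\begin{proof}
Choose $z\in Q$ and $g\in P^*$ with $g(z)<0$, so that $I:=\{w\in V\mid g(w)=0\}$ is inclusion-wise maximal among all such choices. The polyhedral cone $C:=P+\lin(I)$ does not contain $z$.

Let $v$ be a term of $X$. Since $v$ is forced, the set of all $t\in\R$ with $z+tv\in C$ is non-empty. It is closed, it is closed upwards, and it does not contain $0$. Hence it has a minimum $t>0$. Consequently, there is $g'\in C^*$ with $g'(z+tv)=0$ and $g'(v)>0$. This form belongs to $P^*$, vanishes on $I$, and satisfies $g'(z)<0$. By maximality, it vanishes on no column outside $I$. Therefore $z+tv\in\lin(I)$. Also $v\notin I$, that is, $g(v)>0$. If a row $f$ vanishes on $I$, then $f(z)+tf(v)=0$, and so $f(v)=0$.

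We have shown that $g(\bar v)>0$, and that every row meeting a term of $X$ meets a column of $I$. Let $W\subseteq I$ be minimal with the latter property. For each $w\in W$, some row meets $w$ and no other column of $W$. Hence $|W|\leq d$. Let
\[
y:=L\Delta\sum_{w\in W}w-K\bar v .
\]
Every row $f$ satisfies $f(K\bar v)\leq L\Delta$, so $y\in Q$. We have $-g(y)=Kg(\bar v)$. Every column $w$ satisfies $\bar\ell(w)\leq L\Delta/K$, so $\bar\ell(y)\leq L^2\Delta^2d/K$. The lemma follows by applying \eqref{eq:kappa} to $y$ and $g$.
\end{proof}

\subsection{Bounding the size of a frame}

We now show that \eqref{eq:kappa} improves as the frame grows. The idea is to perturb $z$ and $g$ using the same random signs. Each perturbation is small on every individual row or column, whereas their product is large in expectation.

\begin{lem}\label{lem:mixing}
Let $A,B,p,q$ be positive integers with $A,B\leq N$. Then
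\[
\kappa(Ap,Bq)\leq40L^4\left(\frac{\kappa(p,Bq)}{\sqrt B}+\frac{\kappa(Ap,q)}{\sqrt A}\right).
\]
\end{lem}

\begin{proof}
Let $\alpha:=\kappa(p,Bq)$ and $\beta:=\kappa(Ap,q)$. Consider an $(Ap,Bq)$-frame $(X,R)$, together with $z\in Q$ and $g\in P^*$ such that $\eta:=-g(z)>0$. Set
\[
a:=\alpha\,\bar\ell(z),\qquad b:=\beta\,g(\bar v),\qquad T:=\bar\ell(z)\,g(\bar v).
\]
Split $X$ into $A$ blocks of length $p$, with averages $v_1,\dots,v_A$. Split $R$ into $B$ blocks of length $q$, with averages $\ell_1,\dots,\ell_B$. Each block of $X$ forms a frame with $R$, and each block of $R$ forms a frame with $X$. By \eqref{eq:member}, there are non-negative coefficients such that
\[
z+av_i=\sum_{w\in V}\lambda_{i,w}\,w\quad(1\leq i\leq A),\qquad
g+b\ell_j=\sum_{f\in F}\mu_{j,f}\,f\quad(1\leq j\leq B).
\]
Define
\[
w_{ij}:=\sum_{w:\ \ell_j(w)>0}\lambda_{i,w}\,w\ \in P,\qquad
f_{ij}:=\sum_{f:\ f(v_i)>0}\mu_{j,f}\,f\ \in Q^*.
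\]
Each column has $\ell_j(w)>0$ for at most $L$ indices $j$, and each row has $f(v_i)>0$ for at most $L$ indices $i$. Hence
\begin{equation}\label{eq:dom}
L(z+av_i)-\sum_jw_{ij}\in P,\qquad L(g+b\ell_j)-\sum_if_{ij}\in Q^*.
\end{equation}

We claim that $f_{ij}(w_{ij})\geq\eta$ for all $i,j$. Let $w':=z+av_i-w_{ij}\in P$ and $f':=g+b\ell_j-f_{ij}\in Q^*$. By construction $\ell_j(w')=0$ and $f'(v_i)=0$, and we also have $\ell_j(v_i)=0$. Thus $f_{ij}(v_i)=g(v_i)$ and $f_{ij}(w')=g(w')-f'(w')$. Therefore
\begin{align*}
f_{ij}(w_{ij})&=f_{ij}(z)+a\,g(v_i)-g(w')+f'(w')\\
&=f_{ij}(z)+\eta+g(w_{ij})+f'(w')\ \geq\ \eta,
\end{align*}
as claimed.

Let $s_{ij}\in\{-1,1\}$ be independent uniform signs, and let
\[
u:=\frac1{LA}\sum_{i,j}s_{ij}w_{ij},\qquad h:=\frac1{LB}\sum_{i,j}s_{ij}f_{ij}.
\]
The claim gives
\begin{equation}\label{eq:signal}
\mathbb E\,h(u)=\frac1{L^2AB}\sum_{i,j}f_{ij}(w_{ij})\geq\frac\eta{L^2}.
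\end{equation}
On the other hand, by \eqref{eq:dom}, for every choice of signs we have
\begin{equation}\label{eq:crude}
h(u)\leq(g+b\bar\ell)(z+a\bar v)\leq(\alpha+\beta)T.
\end{equation}
We now prove a better upper bound that holds with high probability.

Fix a row $f$. By \eqref{eq:dom}, $f(u)$ is a sum of $A$ independent symmetric random variables, the $i$th of which has absolute value at most $f(z+av_i)/A$. There are at most $L$ indices with $f(v_i)>0$, and together they contribute at most $Lf(z)/A+af(\bar v)$ in absolute value. By Hoeffding's inequality~\cite{Hoeffding}, the contribution of the other indices exceeds $2Lf(z)/\sqrt A$ in absolute value with probability at most $2e^{-2L^2}$. The symmetric statement holds for $h(w)$, where $w$ is a column. Set
\[
\delta:=\frac{3L}{\sqrt A},\qquad\delta':=\frac{3L}{\sqrt B},\qquad z_0:=\delta z+a\bar v,\qquad g_0:=\delta'g+b\bar\ell .
\]
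By the union bound, with probability at least $1-2Ne^{-2L^2}\geq1-1/N$ we have
\begin{equation}\label{eq:good}
|f(u)|\leq f(z_0)\ \text{ for all }f\in F,\qquad|h(w)|\leq g_0(w)\ \text{ for all }w\in V.
\end{equation}

Assume \eqref{eq:good}. Then $z_0\pm u\in Q$ and $g_0\pm h\in P^*$. Since $\bar\ell(\bar v)=0$, we also have
\[
\bar\ell(z_0\pm u)\leq2\bar\ell(z_0)=2\delta\,\bar\ell(z),\qquad(g_0\pm h)(\bar v)\leq2g_0(\bar v)=2\delta'g(\bar v).
\]
Averaging \eqref{eq:kappa} over the blocks of $X$ shows that it holds for $(X,R)$ with constant $\alpha$. Hence both $(g_0-h)(z_0+u)$ and $(g_0+h)(z_0-u)$ are at least $-4\alpha\delta\delta'T$. The average of these two numbers is $g_0(z_0)-h(u)$, and $g_0(z_0)=-\delta\delta'\eta+(\alpha\delta'+\beta\delta)T$. We conclude that
\begin{equation}\label{eq:fine}
h(u)\leq(\alpha\delta'+\beta\delta+4\alpha\delta\delta')\,T .
\end{equation}

We use \eqref{eq:fine} when \eqref{eq:good} holds, and \eqref{eq:crude} otherwise. Together with \eqref{eq:signal}, this yields
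\[
\frac\eta{L^2}\leq\left(\alpha\delta'(1+4\delta)+\beta\delta+\frac{\alpha+\beta}N\right)T\leq40L^2\left(\frac\alpha{\sqrt B}+\frac\beta{\sqrt A}\right)T,
\]
where the last step uses $\delta\leq3L$ and $A,B\leq N$.
\end{proof}

A single application of Lemma~\ref{lem:mixing} bounds $\kappa(K,K)$ by roughly $\Delta/\sqrt K$. Repeated applications, with $A$ and $B$ adapted to the shape of the frame, give roughly $\Delta/K$.

\begin{lem}\label{lem:upper}
Let $0<\eps\leq1/2$ and $r:=\lceil4/\eps^4\rceil$. If $K\leq N$ is the $r$th power of a positive integer, then $\kappa(K,K)\leq\Delta\,(80L^4)^{2r}K^{-1+2\eps}$.
\end{lem}

\begin{proof}
Write $K=x^r$, and let $\varphi(i,j):=(1-\eps)\sqrt{ij}-2\sqrt r/\eps$. We prove by induction on $i+j$ that
\begin{equation}\label{eq:ind}
\kappa(x^i,x^j)\leq\Delta\,(80L^4)^{i+j}\,x^{-\varphi(i,j)}\qquad(0\leq i,j\leq r).
\end{equation}
If $\sqrt i<2/\eps$ or $\sqrt j<2/\eps$, then $\varphi(i,j)\leq0$ and \eqref{eq:ind} follows from \eqref{eq:base}.

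Otherwise, let $a:=\lfloor\sqrt i\rfloor$ and $b:=\lfloor\sqrt j\rfloor$. Since $\sqrt{i-a}\geq\sqrt i-1$, we have
\[
\sqrt i-\sqrt{i-a}=\frac a{\sqrt i+\sqrt{i-a}}\leq\frac{\sqrt i}{2\sqrt i-1}\leq\frac1{2(1-\eps/4)}.
\]
Moreover $b\geq\sqrt j-1\geq(1-\eps/2)\sqrt j$. As $1-\eps\leq(1-\eps/2)(1-\eps/4)$, it follows that $\varphi(i,j)\leq\varphi(i-a,j)+b/2$. By symmetry, $\varphi(i,j)\leq\varphi(i,j-b)+a/2$. Lemma~\ref{lem:mixing} with $A=x^a$ and $B=x^b$ gives
\[
\kappa(x^i,x^j)\leq40L^4\left(\kappa(x^{i-a},x^j)\,x^{-b/2}+\kappa(x^i,x^{j-b})\,x^{-a/2}\right),
\]
and \eqref{eq:ind} follows from the induction hypothesis.

Finally, the choice of $r$ ensures that $\varphi(r,r)\geq(1-2\eps)r$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:frames}
For every $\eps>0$ there is a constant $c_0=c_0(\eps)$ with the following property. Suppose that a pair is not exact, has a matrix of rank at most $d$, where $d\geq1$, and has a $(K,K)$-frame with $K\leq N$. Then $K\leq(\Delta^3d)^{1/3+\eps}L^{c_0}$.
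\end{thm}

\begin{proof}
We may assume $\eps\leq1/2$. Let $r$ be as in Lemma~\ref{lem:upper}, and let $K':=\lfloor K^{1/r}\rfloor^r\geq K/2^r$. The pair has a $(K',K')$-frame, so Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
(K')^{3-2\eps}\leq(80L^4)^{2r}L^2\,\Delta^3d .
\]
The theorem follows, since $1/(3-2\eps)\leq1/3+\eps$ and $L\geq2$.
\end{proof}

\section{Algorithms}\label{sec:alg}

In this section we show how to decide whether a rational pair is exact. We keep the assumptions on $N$, $L$ and $\Delta$ from Section~\ref{sec:prop}.

We start with two observations. First, a minor is determined by its set $J$ of restricted rows and its set $I$ of contracted columns. Its space is $(\bigcap_{f\in J}\ker f)/\lin(I)$, so it can be computed from the original pair in polynomial time. Second, exactness is easy to test when the matrix is zero. In that case $P\subseteq H\subseteq Q$, where $H$ is the common kernel of the rows, and the equalities $P=H$ and $H=Q$ can be checked by linear programming.

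Call a minor a \emph{certificate} if its matrix is zero and it is not exact. An exact pair has no certificate. Conversely, every pair that is not exact has one: take a non-exact minor with the fewest rows, and apply Lemma~\ref{lem:forced}(ii). Our goal is to list a small family of minors that contains a certificate whenever there is one.

\subsection{Sweeps}

Let $\calS_0$ be a pair that is not exact, and let $f_1,\dots,f_s$ be distinct rows of it. The \emph{sweep} of these rows is the sequence of minors $\calS_1,\dots,\calS_s$ defined as follows. If $f_t$ is forced in $\calS_{t-1}$, we \emph{skip} it and let $\calS_t:=\calS_{t-1}$. Otherwise, $\calS_t$ is the restriction of $\calS_{t-1}$ to $f_t$. No $\calS_t$ is exact. By Lemma~\ref{lem:forced}(i), the rows skipped in the first $t$ steps are forced rows of $\calS_t$. Sweeps of columns are defined by transposition.

We cannot carry out a sweep directly, as we do not know which rows are forced. However, its outcome sometimes has a short description. Say that a set $C$ of columns \emph{covers} a set $Z$ of rows if every row of $Z$ meets a column of $C$, and similarly with rows and columns exchanged. The columns of $\calS_t$ meet none of the rows restricted so far. Hence, if a set $C$ of columns of $\calS_t$ covers the skipped rows, then the restricted rows are exactly those among $f_1,\dots,f_t$ that meet no column of $C$.

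When there is no small cover, the next lemma provides one half of a frame.

\begin{lem}\label{lem:sample}
Let $K$ be a positive integer and $k:=16KL$. Let $Z$ be a set of rows that cannot be covered by at most $k$ columns, and let $U$ be any set of columns. Then there is a sequence $R$ of $K$ rows from $Z$ such that every column meets at most $L$ terms of $R$, and at most $|U|/2$ columns of $U$ meet a term of $R$.
\end{lem}

\begin{proof}
Let $\rho:=1/(8K)$. Suppose that, for every non-empty $Z'\subseteq Z$, some column meets at least $\rho|Z'|$ rows of $Z'$. Then the greedy algorithm covers $Z$ by at most $k$ columns, because $N(1-\rho)^k\leq Ne^{-2L}<1$. Hence there is a non-empty $Z'\subseteq Z$ such that every column meets fewer than $\rho|Z'|$ of its rows.

Draw the terms of $R$ independently and uniformly from $Z'$. A given column meets at least $L$ terms with probability at most $(K\rho)^L\leq N^{-3}$. By Markov's inequality, more than $|U|/2$ columns of $U$ meet a term with probability at most $1/4$. Since $N^{-2}+1/4<1$, some outcome has both properties.
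\end{proof}

\subsection{Recognizing exact pairs}

\begin{thm}\label{thm:alg}
For every $\eps>0$ there is a constant $c$ such that exactness of a rational pair whose matrix has rank at most $d$, where $d\geq1$, can be decided in time $2^{O((\Delta^3d)^{1/3+\eps}L^c)}$, up to a factor polynomial in the input size.
\end{thm}

\begin{proof}
We may assume that $\eps$ is rational and that the constant $c_0$ of Theorem~\ref{thm:frames} is an integer. Let $K$ be the least integer greater than $(\Delta^3d)^{1/3+\eps}L^{c_0}$, and let $k:=16KL$. If $K>N$, we can afford to inspect all minors, of which there are at most $2^N$. So assume $K\leq N$. By Theorem~\ref{thm:frames}, no minor that is not exact has a $(K,K)$-frame.

Fix an order of the rows. A \emph{phase} transforms the current minor in two steps.
\begin{enumerate}[(1)]
\item Choose an index $t\geq0$ and a set $C$ of at most $k$ columns. Among the first $t$ rows, restrict to all those that meet no column of $C$. Optionally, also restrict to the $(t+1)$st row.
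\item Choose a set $D$ of at most $2k$ rows, and contract all columns that meet no row of $D$.
\end{enumerate}
The algorithm tries all ways of running $L+1$ phases, starting from the input pair. It answers that the pair is not exact if it sees a certificate after some step, and otherwise answers that it is exact. There are $N^{O(kL)}=2^{O(KL^3)}$ runs, which gives the stated running time. The answer is correct for exact pairs.

Suppose now that the input is not exact. We claim that, from any minor that is not exact, some phase either sees a certificate, or ends in a minor that is not exact and has at most half as many unforced columns. The claim implies the theorem. Indeed, after $L+1$ phases of the second kind all columns are forced, so the minor is a certificate by Lemma~\ref{lem:forced}(ii).

To prove the claim, consider the sweep $\calS_1,\dots,\calS_s$ of all rows of the current minor $\calS_0$. Call an index $t$ \emph{short} if at most $k$ columns of $\calS_t$ cover the rows skipped in the first $t$ steps. The index $0$ is short. If $t$ is short, then step~(1) can produce $\calS_t$, and it can also produce $\calS_{t+1}$ when $t<s$.

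If $s$ is short, we choose to produce $\calS_s$. All its rows are forced, so it is a certificate by Lemma~\ref{lem:forced}(ii).

Otherwise, let $t$ be the first index that is not short. Then step~(1) can produce $\calS_t$. Let $U$ be the set of unforced columns of $\calS_t$. By Lemma~\ref{lem:forced}(i), they are all unforced in $\calS_0$. We apply Lemma~\ref{lem:sample} in $\calS_t$ to the set of skipped rows. This gives a sequence $R$ of $K$ forced rows such that every column meets at most $L$ terms of $R$, and at most $|U|/2$ columns of $U$ meet a term of $R$.

Next, sweep all columns of $\calS_t$ that meet no term of $R$. Let $\calS'$ be the resulting minor, and let $Z$ be the set of skipped columns. The minor $\calS'$ is not exact. It retains the terms of $R$ and the columns of $Z$, and all of these are forced in it.

Suppose that $Z$ cannot be covered by at most $k$ rows of $\calS'$. Then Lemma~\ref{lem:sample}, applied to the transpose of $\calS'$, gives a sequence $X$ of $K$ columns from $Z$ such that every row meets at most $L$ terms of $X$. No term of $X$ meets a term of $R$. Thus $(X,R)$ is a $(K,K)$-frame of $\calS'$, a contradiction.

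Hence some set $D'$ of at most $k$ rows of $\calS'$ covers $Z$. These rows survive in $\calS'$, so they meet no contracted column. Therefore the columns contracted in the sweep are exactly those that meet neither $D'$ nor $R$. It follows that step~(2) produces $\calS'$ when $D$ consists of $D'$ and the terms of $R$. Every unforced column of $\calS'$ belongs to $U$ and meets a term of $R$, so there are at most $|U|/2$ of them. This proves the claim.
\end{proof}

\section{Application to slack matrices and 2-level polytopes}\label{sec:app}

It remains to express the problems of Theorem~\ref{thm:main2} in terms of pairs. Let $\col(S)$ be the set of columns of a matrix $S$. We use the following characterization, which appears in~\cite{Gouveia} in transposed form.

\begin{thm}[Gouveia \emph{et al.}~\cite{Gouveia}]\label{thm:char}
A non-negative $m\times n$ matrix $S$ of rank at least $2$ is the slack matrix of a polytope if and only if the all-ones vector lies in the row space of $S$ and $\cone(\col(S))=\lin(\col(S))\cap\R^m_+$.
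\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In both parts we take $N:=m+n+4$.

(i) The condition on the all-ones vector in Theorem~\ref{thm:char} is checked by Gaussian elimination. For the other condition, let $E:=\lin(\col(S))$, let $V$ consist of the columns of $S$, and let $F$ consist of the $m$ coordinate forms restricted to $E$. The pair $(V,F)$ has matrix $S$, and it is exact precisely when $\cone(\col(S))=E\cap\R^m_+$. We conclude by Theorem~\ref{thm:alg}.

(ii) We may assume $n\geq1$, as otherwise the question is one of linear feasibility. Consider the pair in $\R\times\R^d$ whose columns are the vectors $(1,v_j)$, and whose rows are the forms $(x_0,x)\mapsto b_ix_0-A_ix$ together with $(x_0,x)\mapsto x_0$. Its matrix has rank at most $d+1$ and entries in $\{0\}\cup[1,\Delta]$.

The sections of its two cones by the hyperplane $x_0=1$ are $\conv(\{v_1,\dots,v_n\})$ and $\{x\mid Ax\leq b\}$. If the pair is exact, these sections coincide. Conversely, if they coincide, then $\{x\mid Ax\leq b\}$ is non-empty and bounded. In that case the origin is the only point of $Q$ with $x_0=0$, and the pair is exact. Again, we conclude by Theorem~\ref{thm:alg}.
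\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Apply Theorem~\ref{thm:main2}(i) with $\Delta=1$. The input has size $O(mn)$, so the polynomial factor is absorbed in the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFFHM}
M.~Aprile, M.~Conforti, Y.~Faenza, S.~Fiorini, T.~Huynh, and M.~Macchia.
\emph{Recognizing Cartesian products of matrices and polytopes}.
arXiv:2002.02264, 2020.

\bibitem{ACFFHM2}
M.~Aprile, M.~Conforti, Y.~Faenza, S.~Fiorini, T.~Huynh, and M.~Macchia.
\emph{Slack matrices, $k$-products, and $2$-level polytopes}.
arXiv:2106.12829, 2021.

\bibitem{Barvinok}
A.~Barvinok.
\emph{A bound for the number of vertices of a polytope with applications}.
Combinatorica 33 (2013), 1--10.

\bibitem{Bohn}
A.~Bohn, Y.~Faenza, S.~Fiorini, V.~Fisikopoulos, M.~Macchia, and K.~Pashkovich.
\emph{Enumeration of $2$-level polytopes}.
Math. Program. Comput. 11 (2019), 173--210.

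\bibitem{Chvatal}
V.~Chv\'atal.
\emph{On certain polytopes associated with graphs}.
J. Combin. Theory Ser. B 18 (1975), 138--154.

\bibitem{FLM}
T.~Figiel, J.~Lindenstrauss, and V.~D. Milman.
\emph{The dimension of almost spherical sections of convex bodies}.
Acta Math. 139 (1977), 53--94.

\bibitem{FredmanKhachiyan}
M.~L. Fredman and L.~Khachiyan.
\emph{On the complexity of dualization of monotone disjunctive normal forms}.
J. Algorithms 21 (1996), 618--628.

\bibitem{Gouveia}
J.~Gouveia, R.~Grappe, V.~Kaibel, K.~Pashkovich, R.~Z. Robinson, and R.~R. Thomas.
\emph{Which nonnegative matrices are slack matrices?}
Linear Algebra Appl. 439 (2013), 2921--2933.

\bibitem{Hoeffding}
W.~Hoeffding.
\emph{Probability inequalities for sums of bounded random variables}.
J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{JoswigZiegler}
M.~Joswig and G.~M. Ziegler.
\emph{Convex hulls, oracles, and homology}.
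J. Symbolic Comput. 38 (2004), 1247--1259.

\bibitem{KaibelPfetsch}
V.~Kaibel and M.~E. Pfetsch.
\emph{Some algorithmic problems in polytope theory}.
In: Algebra, Geometry, and Software Systems, Springer, 2003, 23--47.

\bibitem{Yannakakis}
M.~Yannakakis.
\emph{Expressing combinatorial optimization problems by linear programs}.
J. Comput. System Sci. 43 (1991), 441--466.

\end{thebibliography}

\end{document}
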